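\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ipk}{Ishii--Pastur--Kotani Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Computability of absolutely continuous spectrum]{Computability of the absolutely continuous spectrum of quasi-periodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
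We show that the Lebesgue measure of the absolutely continuous spectrum of a quasi-periodic Schr\"odinger operator can be a non-computable number, even when the potential is a sum of two cosines with computable frequencies. For every trigonometric polynomial $V$ of oscillation less than $4$ which depends on at least two variables, this measure takes all values in $[0,4-\osc V)$ as the frequencies vary. If $V$ has computable coefficients, the values in this interval taken at computable frequencies are exactly the right-computable ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

A quantum particle in a one-dimensional quasi-periodic medium is described by the operator
\begin{equation}\label{eq:H}
(H_{\om,\theta}\psi)(j)=\psi(j+1)+\psi(j-1)+V(\theta+j\om)\psi(j)
\end{equation}
on $\ell^2(\ZZ)$, where $V$ is a real function on the torus $\TT^d=\RR^d/\ZZ^d$. The energies at which the medium conducts form the essential support of the absolutely continuous spectrum. We write $M(\om)$ for the Lebesgue measure of this set, and call it the \emph{measure of the absolutely continuous spectrum}. The question we address is whether $M(\om)$ can be calculated from $V$ and $\om$.

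For a single cosine there is a closed formula. If $V(\theta)=2\lambda\cos2\pi\theta$ and $0\le\lambda\le1$, then $M(\om)=4-4\lambda$ for every irrational $\om$. This goes back to a conjecture of Aubry and Andr\'e \cite{AA}, and follows from \cite{AMS,La,JK,BJ,AK}. For any analytic $V$ with $d=1$, Jitomirskaya and Marx \cite{JM} recover the absolutely continuous spectrum from the periodic approximations.

With several frequencies, KAM theory produces absolutely continuous spectrum when $\om$ is Diophantine and $V$ is small in terms of $\om$ \cite{El}. Bourgain \cite{Bo} showed that the dependence on $\om$ is real: with two frequencies, point spectrum can occur at small coupling. On the algorithmic side, Colbrook \cite{Co} and Colbrook, Embree and Fillman \cite{CEF} proved that spectral types and the size of the spectrum cannot be found by a single algorithm with error control. These theorems concern classes of operators with infinitely many free parameters. They leave open whether $M(\om)$ is computable for each individual operator in a fixed analytic family, such as the two-frequency version of the Aubry--Andr\'e model. We answer this in the negative:

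\medskip
\noindent
{\it Let $0<\lambda<1$ be rational. There are computable numbers $\alpha,\beta$ such that, for the potential $\lambda\cos 2\pi j\alpha+\lambda\cos2\pi j\beta$, the measure of the absolutely continuous spectrum is not computable.}
\medskip

\noindent
The same happens for every trigonometric polynomial of small oscillation which does not reduce to one frequency. Moreover, we can say which numbers occur. Writing $\osc V=\max V-\min V$, we show:

\medskip
\noindent
{\it Every number $r\in[0,4-\osc V)$ equals $M(\om)$ for some non-resonant $\om$. When $V$ has computable coefficients, $\om$ can be taken computable if and only if $r$ is the limit of a computable decreasing sequence of rationals.}
\medskip

\noindent
The first of these two assertions does not involve computability. For $r>0$ it is also new, as far as we know. We claim no novelty for $r=0$, since we understand that examples without absolutely continuous spectrum have been announced by Avila and Jitomirskaya.

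The background is collected in \S\ref{sec:comp} and \S\ref{sec:op}. In \S\ref{sec:pos} we show that $M$ can always be approximated from above, and that it is computable on a dense set of rational frequencies. The main theorem is proved in \S\ref{sec:neg}. Its principal step is Proposition \ref{prop:drop}: an arbitrarily small change of $\om$ can lower $M$ by a prescribed amount. In \S\ref{sec:int} we draw a consequence and list the questions which remain open. A normal form is derived in the Appendix.

\subsection*{Sources of the methods}
The semicontinuity of $M$ goes back to Last \cite{La} and to Avila and Damanik \cite{AD}. Conjugating a slowly varying elliptic cocycle close to rotations is a standard device; see \cite{AFK}, and \cite{Av} for its use with periodic approximations. The effect of slowly moving gaps on the Lyapunov exponent was studied by Fedotov and Klopp \cite{FK}. The passage from controlled drops of a semicontinuous function to a prescribed limit was used for Siegel disks by Avila, Buff and Ch\'eritat \cite{ABC}. Its effective form, which realizes right-computable numbers at computable parameters, is due to Braverman and Yampolsky \cite{BY}, and we use it in \S\ref{sec:limit}.

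\section{Computable numbers and functions}\label{sec:comp}

We need only the basic notions, for which we refer to \cite{We}.

\begin{defn}
A real number $r$ is \emph{computable} if an algorithm, given $j$, produces a rational number within $2^{-j}$ of $r$. It is \emph{right-computable} if an algorithm produces a non-increasing sequence of rationals which converges to $r$. A vector or a complex number is computable if its coordinates are.
\end{defn}

The second notion is strictly weaker. If $S$ is a recursively enumerable set of positive integers which is not decidable, then $-\sum_{j\in S}4^{-j}$ is right-computable and not computable. Its rational translates have the same properties, so such numbers occur in every interval.

A function on $\RR^d$ is \emph{computable} if an algorithm finds its value at $\om$ to any requested precision, given access to rational approximations of $\om$. Such a function is continuous, and has a computable modulus of continuity on each rational cube. We will repeatedly use the fact that a strict inequality between computable numbers, if true, can be confirmed in finite time.

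\section{Quasi-periodic Schr\"odinger operators}\label{sec:op}

\subsection{The potential}
Write $e(x)=e^{2\pi ix}$. Throughout the paper $d\ge2$, and
$$V(\theta)=\sum_{k\in\ZZ^d}c_k\,e(k\cdot\theta)$$
is a real trigonometric polynomial such that the vectors $k$ with $c_k\ne0$ span $\RR^d$. (If they do not, $V$ factors through a torus of smaller dimension.) The convex hull $\Pi$ of these vectors is a symmetric polytope with $0$ in its interior. We fix:
\begin{itemize}
\item a facet $\Pi'$ of $\Pi$ and $d$ linearly independent vertices of $\Pi'$; the absolute value of their determinant is denoted by $D$;
\item a vertex $k_*$ of $\Pi$, and a primitive vector $v\in\ZZ^d$ with $k_*\cdot v=0$;
\item a closed interval $I$ with rational endpoints which contains all $E$ with $|E|\le2+\max|V|$.
\end{itemize}
The assumption $d\ge2$ is needed only for the existence of $v$.

\begin{defn}
A vector $\om\in\RR^d$ is \emph{non-resonant} if $m\cdot\om\notin\ZZ$ for all non-zero $m\in\ZZ^d$. The \emph{order} of $\om\in\QQ^d$ is the least $q\ge1$ with $q\om\in\ZZ^d$. A rational vector is \emph{admissible} if its order is coprime to $D$.
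\end{defn}

Admissible vectors are dense, and $0$ is one of them. For a sum of two cosines $D=1$, so that all rational vectors are admissible.

\subsection{The Lyapunov exponent}
The facts recalled here and in \S\ref{sec:per} can be found in \cite{Te}. The transfer matrices of (\ref{eq:H}) are
$$A(\theta,E)=\begin{pmatrix}E-V(\theta)&-1\\1&0\end{pmatrix},\qquad
A^\om_j(\theta,E)=A(\theta+(j-1)\om,E)\cdots A(\theta,E).$$
For every $\om\in\RR^d$, resonant or not, set
$$L(\om,E)=\lim_{j\to\infty}\frac1j\int_{\TT^d}\log\|A_j^\om(\theta,E)\|\,d\theta\ \ge0,$$
$$Z(\om)=\{E\in\RR:L(\om,E)=0\},\qquad M(\om)=|Z(\om)|.$$
Here $|\cdot|$ is Lebesgue measure. We have $Z(\om)\subset I$. This definition of $M$ agrees with the one in the Foreword:

\begin{ipk}
If $\om$ is non-resonant, then for every $\theta$ the set $Z(\om)$ is an essential support of the absolutely continuous spectrum of $H_{\om,\theta}$.
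\end{ipk}

\noindent
See \cite{Si} for almost every $\theta$, and \cite{LS} for the independence of $\theta$.

Let $\delta_j$ be the standard basis of $\ell^2(\ZZ)$. The \emph{density of states} is the probability measure $\nu_\om$ on $I$ with moments
\begin{equation}\label{eq:moments}
\int t^l\,d\nu_\om(t)=\int_{\TT^d}\langle\delta_0,H_{\om,\theta}^l\delta_0\rangle\,d\theta.
\end{equation}
The Thouless formula, integrated over the ergodic components of the translation by $\om$, gives
\begin{equation}\label{eq:thouless}
L(\om,z)=\int\log|z-t|\,d\nu_\om(t),\qquad z\in\CC.
\end{equation}

\subsection{Periodic operators}\label{sec:per}
Suppose that $\om$ is rational of order $q$, and put $\Delta_\om(\theta,E)=\tr A_q^\om(\theta,E)$. Then $qL(\om,E)$ is the integral over $\theta$ of the logarithm of the spectral radius of $A_q^\om(\theta,E)$. Hence
$$Z(\om)=\{E:|\Delta_\om(\theta,E)|\le2\text{ for all }\theta\}.$$
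In particular,
\begin{equation}\label{eq:M0}
M(0)=\max(4-\osc V,\,0).
\end{equation}
We will also use the open set
$$Z^\circ(\om)=\{E:|\Delta_\om(\theta,E)|<2\text{ for all }\theta\}.$$

Fix $\theta$. The roots of $\Delta_\om(\theta,\cdot)\mp2$ are the eigenvalues of a $q\times q$ matrix $H^\pm(\theta)$. This matrix is the sum of the diagonal matrix with entries $V(\theta+j\om)$, $0\le j<q$, and a matrix which does not depend on $\theta$.

The set $\{|\Delta_\om|<2\}$ consists of $q$ open intervals, the \emph{bands}, on which $\partial_E\Delta_\om\ne0$. They are separated by $q-1$ \emph{gaps} $[a_j(\theta),b_j(\theta)]$. The endpoints of the bands are continuous in $\theta$. In the interior of a gap $|\Delta_\om|>2$, and a gap is a single point exactly when this point is a double root of $\Delta_\om\mp2$.

The periodic operator $H_{\om,\theta}$ has its own density of states $\nu_{\om,\theta}$, with moments $q^{-1}\sum_{j=0}^{q-1}\langle\delta_j,H_{\om,\theta}^l\delta_j\rangle$. For $E$ in a band,
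\begin{equation}\label{eq:ids}
\int\log|E-t|\,d\nu_{\om,\theta}(t)=0,\qquad
\nu_{\om,\theta}\big((E,\infty)\big)=c\pm\frac1{\pi q}\arccos\frac{\Delta_\om(\theta,E)}2,
\end{equation}
where $c$ and the sign depend only on the index of the band.

\section{Positive results}\label{sec:pos}

\subsection{Approximation from above}
Writing $x^+=\max(x,0)$, define
$$M_j(\om)=\int_I\big(1-jL(\om,E)\big)^+\,dE.$$
These functions decrease to $M$ as $j\to\infty$.

\begin{prop}\label{prop:L1}
The map $\om\mapsto L(\om,\cdot)\in L^1(I)$ is continuous, and so is each $M_j$. If $V$ has computable coefficients, then $M_j$ is computable, uniformly in $j$.
\end{prop}

\begin{proof}
By (\ref{eq:thouless}), for $y>0$ we have
$$\int_\RR|L(\om,E+iy)-L(\om,E)|\,dE=\frac12\int_\RR\log\Big(1+\frac{y^2}{x^2}\Big)dx=\pi y.$$
For rational $y$ we can find a polynomial $p(E,t)$ with rational coefficients which differs from $\log|E+iy-t|$ by at most $y$ on $I\times I$. The function $\int p(E,t)\,d\nu_\om(t)$ is then within $(\pi+|I|)y$ of $L(\om,\cdot)$ in $L^1(I)$, for all $\om$. By (\ref{eq:moments}), it is a polynomial in $E$ and a trigonometric polynomial in $\om$, whose coefficients are explicit polynomials in the $c_k$. All the claims follow, because $x\mapsto(1-jx)^+$ is $j$-Lipschitz.
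\end{proof}

\begin{cor}\label{cor:usc}
\begin{enumerate}
\item The function $M$ is upper semicontinuous.
\item $|Z(\om)\setminus Z(\om_0)|\to0$ as $\om\to\om_0$.
\item If $\om$ and the coefficients of $V$ are computable, then $M(\om)$ is right-computable.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (3) follow from $M=\inf_jM_j$. For (2), observe that for every $\tau>0$,
$$|Z(\om)\setminus Z(\om_0)|\le|\{E\in I:0<L(\om_0,E)\le\tau\}|+\tau^{-1}\|L(\om,\cdot)-L(\om_0,\cdot)\|_{L^1(I)}.$$
Let $\om\to\om_0$, and then $\tau\to0$.
\end{proof}

\subsection{Computability at admissible frequencies}
A gap which is a single point could pass through an energy $E$, as $\theta$ varies, without removing $E$ from $Z(\om)$. The next lemma shows that this possibility may be ignored.

\begin{lem}\label{lem:gaps}
If $\om$ is admissible, then $Z(\om)\setminus Z^\circ(\om)$ is finite.
\end{lem}

\begin{proof}
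Let $q$ be the order of $\om$. The discriminants of the characteristic polynomials of $H^\pm(\theta)$ are trigonometric polynomials in $\theta$. We first show that they do not vanish identically.

Choose $\xi\in\RR^d$ so that $k\cdot\xi\le1$ on $\Pi$, with equality exactly on $\Pi'$. As $t\to+\infty$,
$$e^{-2\pi t}V(\theta-it\xi)\longrightarrow V_*(\theta)=\sum_{k\in\Pi'}c_k\,e(k\cdot\theta).$$
Hence $e^{-2\pi t}H^\pm(\theta-it\xi)$ tends to the diagonal matrix with entries $V_*(\theta+j\om)$. If $V_*(\cdot+j\om)=V_*$, then $jk\cdot\om\in\ZZ$ for every vertex $k$ of $\Pi'$. This implies $Dj\om\in\ZZ^d$, and so $q\mid j$. The $q$ diagonal entries are therefore distinct analytic functions, and at some $\theta$ they have distinct values. For this $\theta$ and large $t$, the matrices $H^\pm(\theta-it\xi)$ have simple eigenvalues, as required.

Let $Y\subset\TT^d\times\RR$ be the set of $(\theta,E)$ such that $E$ is a double root of $\Delta_\om(\theta,\cdot)-2$ or of $\Delta_\om(\theta,\cdot)+2$. It is semialgebraic in the coordinates $\cos2\pi\theta_i$, $\sin2\pi\theta_i$, $E$. It projects with finite fibers into a proper algebraic subset of $\TT^d$, so $\dim Y\le d-1$. Consequently, for all but finitely many $E$, the slice $Y_E\subset\TT^d$ has dimension at most $d-2$. Its complement is then connected and dense.

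Let $E\in Z(\om)$ be such an energy, and fix the index $j$ of a gap. The closed sets $\{\theta:E\le a_j(\theta)\}$ and $\{\theta:E\ge b_j(\theta)\}$ cover $\TT^d$, and can meet only in $Y_E$. One of them therefore contains $\TT^d\setminus Y_E$, and hence all of $\TT^d$. Thus $E\le\min a_j$ or $E\ge\max b_j$.

Discard the finitely many energies which are the maximum or the minimum over $\theta$ of an endpoint of a band. Each remaining $E$ lies in a band for every $\theta$, that is, $E\in Z^\circ(\om)$.
\end{proof}

\begin{prop}\label{prop:rat}
If $V$ has computable coefficients, there is an algorithm which, given an admissible $\om$, computes $M(\om)$ to any precision.
\end{prop}

\begin{proof}
The numbers $M_j(\om)$ converge to $M(\om)$ from above. To get lower bounds, list the closed rational intervals $J$ such that $\max_{\TT^d\times J}|\Delta_\om|<2$. Their union is $Z^\circ(\om)$, which has measure $M(\om)$ by Lemma \ref{lem:gaps}. Run both procedures until the bounds are close enough.
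\end{proof}

\section{The values of $M$ and negative results}\label{sec:neg}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\om_0$ be admissible, let $U$ be a neighborhood of $\om_0$, and let $0\le r<M(\om_0)$.
\begin{enumerate}
\item There is a non-resonant $\om\in U$ with $M(\om)=r$.
\item Suppose that $V$ has computable coefficients. Then such an $\om$ can be chosen computable if and only if $r$ is right-computable.
\end{enumerate}
\end{thm}

Taking $\om_0=0$ and using (\ref{eq:M0}), we obtain the second statement of the Foreword. The first one is the following special case.

\begin{cor}
Let $V(x,y)=\lambda\cos2\pi x+\lambda\cos2\pi y$, where $\lambda\in(0,1)$ is rational. There is a computable non-resonant $\om\in\RR^2$ such that, for every $\theta$, the measure of the absolutely continuous spectrum of $H_{\om,\theta}$ is not computable.
\end{cor}

\begin{proof}
Here $M(0)=4-4\lambda$. Apply Theorem \ref{thm:main} to a number $r\in(0,4-4\lambda)$ which is right-computable and not computable, and use the Ishii--Pastur--Kotani Theorem.
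\end{proof}

The necessity in part (2) of the theorem is Corollary \ref{cor:usc}(3). Both existence statements rest on the next proposition.

\begin{prop}\label{prop:drop}
Let $\om_0$ be admissible, and let $0<t<M(\om_0)$. For every $\ve>0$ and every non-zero $m\in\ZZ^d$, there is an admissible $\om$ such that
$$|\om-\om_0|<\ve,\qquad|M(\om)-t|<\ve,\qquad m\cdot\om\notin\ZZ.$$
\end{prop}

\subsection{Two lemmas}
We will perturb $\om_0$ in two stages. The first perturbation makes the transfer matrix over a period almost independent of $\theta$, up to conjugacy. The second amplifies the small dependence which is left, by a factor that we are free to choose.

Let $\om_0$ have order $q$. For a large integer $n$, choose distinct primes $p_1,\dots,p_d\in[n,2n]$, and put
$$P=p_1\cdots p_d,\qquad Q=qP,\qquad\eta=n^{-d-2},$$
$$\sigma(s)=\Big(\frac1{p_1},\dots,\frac1{p_d}\Big)+sv,\qquad\om(s)=\om_0+\sigma(s),\qquad0\le s\le n^{-d-1}.$$
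Note that $|\sigma(s)|=O(1/n)$ and $Q\om(s)\equiv Qsv \pmod{\ZZ^d}$. We write $R_\varphi$ for the rotation of $\RR^2$ by the angle $\varphi$. The first lemma is proved in the Appendix.

\begin{lem}\label{lem:nf}
Let $J\subset Z^\circ(\om_0)$ be a finite union of closed intervals, and let $0<\ve<1$. There is a smooth real function $\rho(E,\sigma)$, defined for $E\in J$ and small $\sigma\in\RR^d$, with $\partial_E\rho\ne0$ everywhere, for which the following holds for all large $n$. Set
$$\Phi(E,s)=P\rho(E,\sigma(s)),\qquad J'=\{E\in J:\dist(\Phi(E,0),\pi\ZZ)\ge\ve\}.$$
Then there are smooth functions $C$, $S$ with values in $SL_2(\RR)$, and a smooth real function $u$, of the variables $(\theta,E,s)\in\TT^d\times J'\times[0,n^{-d-1}]$, such that
\begin{equation}\label{eq:nf}
C(\theta+Qsv)^{-1}\,A_Q^{\om(s)}(\theta)\,C(\theta)=S(\theta)\,R_{\Phi+u(\theta)}\,S(\theta)^{-1}
\end{equation}
and
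$$\|S-\Id\|_{C^1}\le\eta,\qquad\|u\|_{C^1}\le\eta.$$
The variables $E,s$ are suppressed in \eqref{eq:nf}, and the $C^1$ norms refer to all three variables.
\end{lem}

The second lemma guarantees that some dependence on $\theta$ is indeed left, even after averaging in the direction $v$.

\begin{lem}\label{lem:move}
Let $\om$ be rational. For all but countably many $E\in Z^\circ(\om)$, the quantity
$$g_\theta(E)=\int_0^1\arccos\frac{\Delta_\om(\theta+xv,E)}2\,dx$$
is a non-constant function of $\theta$.
\end{lem}

\begin{proof}
Suppose not. Then some component $X$ of $Z^\circ(\om)$ contains uncountably many energies at which $g_\theta(E)$ does not depend on $\theta$. Each $g_\theta$ is real-analytic on $X$, so all these functions coincide on $X$.

Let $\bar\nu_\theta=\int_0^1\nu_{\om,\theta+xv}\,dx$, and consider
$$w_\theta(z)=\int\log(z-t)\,d\bar\nu_\theta(t),\qquad\operatorname{Im}z>0.$$
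By continuity, the index of the band containing $X$ is the same for all phases. By (\ref{eq:ids}), the measure $\bar\nu_\theta$ has a smooth density on $X$, and $w_\theta$ extends continuously to $X$. Its values there are $i\pi\bar\nu_\theta((E,\infty))$, and are determined by $g_\theta(E)$. Thus $w_\theta-w_{\theta'}$ vanishes on $X$, and by the reflection principle it vanishes identically. Expanding at infinity, we see that the moments of $\bar\nu_\theta$ do not depend on $\theta$.

Let $l$ be the order of $\om$. The function $\langle\delta_j,H_{\om,\theta}^l\delta_j\rangle$ is the sum of $V(\theta+j\om)^l$ and of products of fewer than $l$ translates of $V$. Since $k_*$ is a vertex of $\Pi$, only the first term contributes to the Fourier coefficient at $lk_*$. This coefficient is
$$c_{k_*}^l\,e(jl\,k_*\cdot\om)=c_{k_*}^l\ne0.$$
It does not depend on $j$. It is also unchanged by averaging in the direction $v$, because $k_*\cdot v=0$. So the $l$-th moment of $\bar\nu_\theta$ is not constant, which is a contradiction.
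\end{proof}

\subsection{Proof of Proposition \ref{prop:drop}}
It is enough to obtain $|M(\om)-t|=O(\ve)$ for small $\ve$. In this proof the constants in $O(\ve)$ depend only on $|I|$. All other implied constants may depend on $V$, $\om_0$, $\ve$ and the set $J$ below, but not on the integers $n$ and $N$.

By Lemma \ref{lem:gaps}, there is a finite union of closed intervals $J\subset Z^\circ(\om_0)$ with $|Z(\om_0)\setminus J|<\ve$. Apply Lemma \ref{lem:nf} with $n$ large.

The derivative of $\Phi(\cdot,0)$ has size comparable to $P$. On an interval over which $\Phi(\cdot,0)$ changes by $\pi$, this derivative is constant up to a factor $1+O(1/P)$. Hence $J'$ has $O(P)$ components, and $|J\setminus J'|=O(\ve)$. Together with Corollary \ref{cor:usc}(2), this gives
\begin{equation}\label{eq:loc}
|J'|=M(\om_0)+O(\ve),\qquad M(\om(s))=|Z(\om(s))\cap J'|+O(\ve)
\end{equation}
for large $n$ and all $s\in[0,n^{-d-1}]$.

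Define
$$\bar u(\theta,E)=\int_0^1u(\theta+xv,E,0)\,dx,\qquad b(E)=\max_\theta\bar u(\theta,E)-\min_\theta\bar u(\theta,E).$$
Then $0\le b\le2\eta$. Taking traces in (\ref{eq:nf}) at $s=0$, we get $\Delta_{\om(0)}=2\cos(\Phi+u)$. Since $\eta<\ve$, it follows that $J'\subset Z^\circ(\om(0))$, and that for fixed $E\in J'$ the function $\arccos(\Delta_{\om(0)}/2)$ differs from $\pm u(\cdot,E,0)$ by a constant. By Lemma \ref{lem:move},
\begin{equation}\label{eq:bpos}
b(E)>0\quad\text{for almost every }E\in J'.
\end{equation}

Our candidates are the vectors
\begin{equation}\label{eq:N}
\om=\om(1/N),\qquad N\ge n^{d+1},\quad N\equiv1\pmod{QD}.
\end{equation}
For large $n$, each of them is within $\ve$ of $\om_0$. The numbers $q$, $P$, $N$ are pairwise coprime and coprime to $D$, so $\om$ is admissible of order $QN$. If $m\cdot\om\in\ZZ$, then $qN\sum_im_i/p_i\in\ZZ$, and $p_i\mid m_i$ for all $i$. This is impossible once $n>|m|$. It remains to calculate $M(\om)$.

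\medskip
\noindent
{\it Step 1: the transfer matrix over a period.}
Fix $E\in J'$, and let $s=1/N$ and $\theta_j=\theta+jQv/N$. By (\ref{eq:nf}), the matrix $A^\om_{QN}(\theta,E)$ is conjugate to the product $W(\theta)$ of the matrices
$$S(\theta_{j+1})^{-1}S(\theta_j)\,R_{\Phi+u(\theta_j)},\qquad j=N-1,\dots,0.$$
We have $S(\theta_{j+1})^{-1}S(\theta_j)=\Id+O(\eta Q/N)$, and $\eta Q=O(n^{-2})$. Deleting these $N$ factors therefore changes the product by $O(n^{-2})$.

As $Q$ and $N$ are coprime, the points $\theta_j$ are a permutation of the points $\theta+jv/N$. The $C^1$ bound on $u$ then gives
$$\sum_{j=0}^{N-1}u(\theta_j,E,1/N)=N\bar u(\theta,E)+O(\eta).$$
Hence, uniformly in $N$,
\begin{equation}\label{eq:W}
W(\theta)=R_{\Psi(\theta)}+O(n^{-2}),\qquad\Psi(\theta)=N\Phi(E,1/N)+N\bar u(\theta,E).
\end{equation}
The values of $\Psi$ fill the interval
$$T(E)=[a(E),\,a(E)+Nb(E)],\qquad a(E)=N\Phi(E,1/N)+N\min_\theta\bar u(\theta,E).$$

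\medskip
\noindent
{\it Step 2: which energies survive.}
For large $n$, formula (\ref{eq:W}) has two consequences.
\begin{itemize}
\item[(i)] If $\dist(T(E),\pi\ZZ)\ge\ve$, then $|\tr W(\theta)|<2$ for all $\theta$. So $E\in Z^\circ(\om)$.
\item[(ii)] If $T(E)\supset[l\pi-\ve,l\pi+\ve]$ for some $l\in\ZZ$, then the lower left entry of $W(\theta)$ takes both signs, and so vanishes at some $\theta$. A triangular matrix in $SL_2(\RR)$ has trace of absolute value at least $2$. So $E\notin Z^\circ(\om)$.
\end{itemize}
By Lemma \ref{lem:gaps}, we need not distinguish $Z^\circ(\om)$ from $Z(\om)$ when computing measures.

\medskip
\noindent
{\it Step 3: the measure of the surviving energies.}
On each component of $J'$ the functions $a$ and $b$ are Lipschitz, and almost everywhere
$$a'(E)=NP\,\partial_E\rho(E,\sigma(1/N))+O(N\eta),\qquad|b'(E)|\le2\eta.$$
In particular $a$ is strictly monotone there. Call an interval in $J'$ a \emph{cell} if $a$ maps it onto an interval $[l\pi,(l+1)\pi]$ with $l\in\ZZ$. Each cell has length $O(1/(NP))$. Since $J'$ has $O(P)$ components, the cells cover all of $J'$ except for a set of measure $O(1/N)$.

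On a cell, $a'$ is constant up to a factor $1+O(1/n)$, and $Nb$ is constant up to an error $O(\eta)$. Put $x=a(E)-l\pi\in[0,\pi]$. Case (i) occurs when
$$\ve\le x\le\pi-Nb-\ve,$$
and case (ii) occurs when
$$\pi-Nb+\ve\le x\le\pi-\ve.$$
For large $n$, the proportion of the cell which lies in $Z(\om)$ is therefore $(1-Nb/\pi)^++O(\ve)$. Summing over the cells and using (\ref{eq:loc}), we obtain
\begin{equation}\label{eq:formula}
M(\om(1/N))=F(N)+O(\ve),\qquad F(N)=\int_{J'}\Big(1-\frac{Nb(E)}\pi\Big)^+dE.
\end{equation}
Once $n$ is large enough, this holds simultaneously for all $N$ in (\ref{eq:N}).

\medskip
\noindent
{\it Step 4: the choice of $N$.}
The first $N$ in (\ref{eq:N}) is $O(n^{d+1})$. For it $Nb=O(1/n)$, so $F(N)=M(\om_0)+O(\ve)$. From one $N$ in (\ref{eq:N}) to the next, $F$ changes by $O(Q\eta)=O(n^{-2})$, which is less than $\ve$. Finally, with $n$ fixed, $F(N)\to0$ as $N\to\infty$, by (\ref{eq:bpos}) and dominated convergence.

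Some $N$ thus satisfies $F(N)=t+O(\ve)$. By (\ref{eq:formula}), the vector $\om(1/N)$ has the required properties. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:limit}
Choose rationals
$$M(\om_0)>r_0>r_1>r_2>\cdots,\qquad r_j\to r.$$
If $r$ is right-computable, the sequence can be taken computable: add $2^{-j}$ to the $j$-th term of a computable non-increasing sequence with limit $r$, and omit finitely many terms. Let $m_1,m_2,\dots$ be an effective list of the non-zero vectors in $\ZZ^d$, and let $B_0\subset U$ be a closed rational cube centered at $\om_0$.

For $j\ge1$ we construct an admissible vector $\om_j$, and a closed rational cube $B_j$ centered at it, so that:
\begin{enumerate}
\item[(a)] $B_j\subset B_{j-1}$, and $B_j$ has diameter at most $2^{-j}$;
\item[(b)] $M(\om_j)>r_j$;
\item[(c)] $M<r_{j-1}$ on $B_j$;
\item[(d)] $m_j\cdot\om\notin\ZZ$ for all $\om\in B_j$.
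\end{enumerate}
Condition (b) also holds for $j=0$. Suppose that stage $j-1$ is complete. Apply Proposition \ref{prop:drop} at $\om_{j-1}$, with $t=(r_j+r_{j-1})/2$. It gives an admissible $\om_j$ in the interior of $B_{j-1}$ with
\begin{equation}\label{eq:search}
r_j<M(\om_j)<r_{j-1},\qquad m_j\cdot\om_j\notin\ZZ.
\end{equation}
There is an $l$ with $M_l(\om_j)<r_{j-1}$. Since $M_l$ is continuous and $M\le M_l$, every sufficiently small cube $B_j$ satisfies (a), (c) and (d).

Let $\om$ be the common point of the cubes. It is non-resonant by (d), and $M(\om)\le r$ by (c). By (b) and upper semicontinuity,
$$M(\om)\ge\limsup_{j\to\infty}M(\om_j)\ge r.$$
This proves part (1).

Now let the coefficients of $V$ and the sequence $(r_j)$ be computable. By Proposition \ref{prop:rat}, the conditions (\ref{eq:search}) can be confirmed in finite time whenever they hold. Testing all admissible vectors in the interior of $B_{j-1}$ in parallel, we eventually find $\om_j$. By Proposition \ref{prop:L1}, we can then find $l$, a modulus of continuity of $M_l$, and the cube $B_j$. Since $|\om-\om_j|\le2^{-j}$, the vector $\om$ is computable. \qed

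\section{Interpretation of the results}\label{sec:int}

\subsection{Why does a second frequency matter?}
At a rational frequency, each gap moves with the phase, and removes from $Z(\om)$ the energies which it sweeps. With one frequency, a long period forces the orbit of the phase to be finely spread over the circle. With two frequencies, the period can be increased by refining the orbit in the direction $v$ alone. The gaps then become more numerous, while the distance swept by each of them stays about the same. Formula (\ref{eq:formula}) records the outcome: near a given energy, the proportion lost grows linearly with $N$ until nothing is left.

\subsection{Can one at least tell whether the medium conducts?}
No algorithm can do this, even with the help of an oracle for the Halting Problem.

\begin{cor}
Suppose that $V$ has computable coefficients and $\osc V<4$. From a program which enumerates a set $S$ of integers, one can construct a program which computes a non-resonant $\om$, such that $H_{\om,\theta}$ has some absolutely continuous spectrum if and only if $S$ is finite.
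\end{cor}

\begin{proof}
Fix a rational $c$ with $0<2c<M(0)$. Let $s_j$ be the number of elements of $S$ found in $j$ steps, and put $r_j=c(2^{-s_j}+2^{-j})$. The limit of this sequence is positive exactly when $S$ is finite. The construction in \S\ref{sec:limit}, started at $\om_0=0$, is uniform in the sequence $(r_j)$.
\end{proof}

\noindent
The finiteness problem is $\Sigma^0_2$-complete \cite{So}. This is the exact level of our problem: $M(\om)>0$ means that there is an $l$ such that $M_j(\om)\ge1/l$ for all $j$, which is a $\Sigma^0_2$ condition.

\subsection{What remains open?}
Our results concern the essential support $Z(\om)$. We do not know whether the Lebesgue measure of the whole spectrum can be non-computable in the same families. The proofs of Lemmas \ref{lem:gaps} and \ref{lem:move} use the polytope $\Pi$, and do not cover general analytic potentials. Finally, we do not know whether $M(\om)$ is always computable when $d=1$ and $V$ and $\om$ are computable, with $V$ a trigonometric polynomial.

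\appendix
\section{Proof of Lemma \ref{lem:nf}}

Put $B(\theta,E,\sigma)=A_q^{\om_0+\sigma}(\theta,E)$. Since $q\om_0\in\ZZ^d$, we have
\begin{equation}\label{eq:prod}
A_Q^{\om_0+\sigma}(\theta)=B(\theta+(P-1)q\sigma)\cdots B(\theta+q\sigma)B(\theta).
\end{equation}
Let $\kappa=6d+4$. The implied constants below do not depend on $n$.

\medskip
\noindent
{\it Step 1: reduction to rotations.}
Let $SL_2(\RR)$ act on the upper half-plane by M\"obius transformations. For $E\in J$ the matrix $B(\theta,E,0)$ is elliptic. Its fixed point $z_0(\theta,E)$ is smooth in $(\theta,E)$, and the multiplier $\mu(\theta,E)$ at this point is different from $1$. We look for a polynomial in $\sigma$,
$$z(\theta,E,\sigma)=\sum_{|\gamma|<\kappa}z_\gamma(\theta,E)\,\sigma^\gamma,$$
such that
$$B(\theta,E,\sigma)\cdot z(\theta,E,\sigma)=z(\theta+q\sigma,E,\sigma)+O(|\sigma|^\kappa).$$
For $\gamma\ne0$, comparing the coefficients of $\sigma^\gamma$ expresses $(\mu-1)z_\gamma$ through the coefficients of lower order and their derivatives. So the $z_\gamma$ are determined successively, and are smooth. For small $\sigma$ the point $z$ lies in the upper half-plane.

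For $\zeta=x+iy$ with $y>0$, let
$$K(\zeta)=\frac1{\sqrt y}\begin{pmatrix}y&x\\0&1\end{pmatrix},$$
so that $K(\zeta)\cdot i=\zeta$. Put $C_1=K(z)$. The matrix $C_1(\theta+q\sigma)^{-1}B(\theta)C_1(\theta)$ moves the point $i$ by $O(|\sigma|^\kappa)$. Its polar decomposition gives
\begin{equation}\label{eq:step1}
C_1(\theta+q\sigma)^{-1}B(\theta)C_1(\theta)=R_{\varphi(\theta,E,\sigma)}+O(|\sigma|^\kappa).
\end{equation}
The remainder is smooth, so its first derivatives are $O(|\sigma|^{\kappa-1})$.

At $\sigma=0$ we have $2\cos\varphi=\Delta_{\om_0}\in(-2,2)$. Hence $\varphi$ avoids $\pi\ZZ$ for small $\sigma$, and can be chosen as a smooth real function. Also $\partial_E\Delta_{\om_0}\ne0$, so $\partial_E\varphi$ does not vanish, and its sign does not depend on $\theta$. The function
$$\rho(E,\sigma)=\int_{\TT^d}\varphi(\theta,E,\sigma)\,d\theta$$
therefore satisfies $\partial_E\rho\ne0$ for small $\sigma$.

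\medskip
\noindent
{\it Step 2: reduction to a constant angle.}
From now on $\sigma=\sigma(s)$, and $C^1$ norms are taken in $(\theta,E,s)$. Let $m\in\ZZ^d$ satisfy $0<|m|\le\sqrt n$. The number $\sum_im_i/p_i$ is a non-zero multiple of $1/P$, and is $O(n^{-1/2})$. On the other hand, $s\,m\cdot v=O(n^{-d-1/2})$. So there is a constant $c>0$ such that, for large $n$,
$$|e(qm\cdot\sigma)-1|\ge cn^{-d}.$$
Let $\hat\varphi_m(E,\sigma)$ be the Fourier coefficients of $\varphi$, and define the real function
$$h(\theta)=\sum_{0<|m|\le\sqrt n}\frac{\hat\varphi_m\,e(m\cdot\theta)}{e(qm\cdot\sigma)-1}.$$
As $\varphi$ is smooth, $\|h\|_{C^1}=O(n^{2d})$. The difference
$$\varphi(\theta)+h(\theta)-h(\theta+q\sigma)-\rho$$
is the part of the Fourier series of $\varphi$ with $|m|>\sqrt n$. Its $C^1$ norm decays faster than any power of $n$. Setting $C=C_1R_h$, we deduce from (\ref{eq:step1}) that
$$\big\|C(\theta+q\sigma)^{-1}B(\theta)C(\theta)-R_\rho\big\|_{C^1}=O(n^{2d+1-\kappa}).$$

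\medskip
\noindent
{\it Step 3: the product of $P$ factors.}
Let $G$ be the left-hand side of (\ref{eq:nf}). By (\ref{eq:prod}), it is the product of the matrices of Step 2 at the points $\theta+jq\sigma(s)$, $0\le j<P$. These points have $s$-derivatives of size $O(P)$. The product rule therefore gives
$$\|G-R_\Phi\|_{C^1}=O(P^2n^{2d+1-\kappa})=O(n^{4d+1-\kappa}).$$

\medskip
\noindent
{\it Step 4: exact conjugation to a rotation.}
We have $\Phi(E,s)-\Phi(E,0)=O(Ps)=O(1/n)$. For $E\in J'$ and large $n$, the matrix $R_\Phi$ thus belongs to the compact set
$$\{R_\alpha:\dist(\alpha,\pi\ZZ)\ge\ve/2\}.$$
A matrix in $SL_2(\RR)$ near this set is elliptic. It can be written as $SR_\alpha S^{-1}$, where $S=K(\zeta)$ and $\zeta$ is its fixed point. Both $S$ and $\alpha\bmod2\pi$ depend smoothly on the matrix, and $S=\Id$ for a rotation.

Apply this to $G$, and write its angle as $\Phi+u$ with $u$ small. The first derivatives of $\Phi$ are $O(P)$, so
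$$\|S-\Id\|_{C^1}+\|u\|_{C^1}=O\big(P\,\|G-R_\Phi\|_{C^1}\big)=O(n^{5d+1-\kappa})=O(n^{-d-3}).$$
For large $n$ this is less than $\eta$. \qed

\end{document}
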